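\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{\textbf{Structure-Independent Microlensing Signatures of Fermionic Dark Matter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fermionic dark matter may be bound in compact objects, possibly mixed with baryons, whose internal structure is unknown. Existing microlensing constraints assume either a point lens or a chosen density profile. We remove this assumption by proving two sharp bounds. First, at the usual magnification threshold of 1.34, a transparent lens of any shape causes threshold crossings at no less than $0.697$ times the rate of a point lens. Here the point lens carries all the mass that lies above $0.137$ times the critical surface density. Neither number can be improved. Second, we find the exact minimum of the threshold impact parameter over all decreasing circular profiles of given mass and radius. It stays at or above $0.697$ Einstein radii for objects as large as $2.62$ Einstein radii, and vanishes at $2.705$. With a bound on the size of a degenerate core, these results carry the OGLE limits over to admixed objects made of fermions as light as about 1~MeV. Under a stated assumption on the detection efficiency, the limit on the halo fraction weakens only from 1\% to about 2\%.
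\end{abstract}

\section{Introduction}

Dark Matter (DM) outweighs Baryonic Matter (BM) by more than five to one \cite{planck}, and so far it has been seen only through gravity. If it consists of fermions, degeneracy pressure can support self-gravitating DM objects up to a mass of order $M_{\rm Pl}^3/m_\chi^2$, where $m_\chi$ is the particle mass \cite{ov,narain}. Such objects can be sought by microlensing even if they emit no light \cite{paczynski,griest}.

Tyagi, Suhas and Kenath \cite{tyagi} treated these objects as point lenses for $m_\chi=10$, $100$ and $1000$~GeV. From EROS-2 event counts they rejected the two heavier fermions and retained the 10~GeV object, of mass $1.63\times10^{-2}M_\odot$. They also suggested that admixed DM--BM objects could hold part of the missing baryons.

Stronger point-lens limits are available from OGLE. Compact objects make up at most 1\% of the dark halo for masses from $1.8\times10^{-4}$ to $6.3\,M_\odot$ \cite{mroz1}, and from $1.4\times10^{-8}$ to $0.013\,M_\odot$ \cite{mroz2}. These limits do not automatically cover an object that is large, flattened, fragmented or surrounded by an envelope.

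The closest earlier work on that question is by Croon, McKeen and Raj \cite{croon}; see also \cite{bai}. They computed the threshold impact parameter for five spherical profiles, and noted that it falls below the point-lens value when only one image contributes. Croon and Varier \cite{varier} recently gave a numerical framework that accepts any specified spherical profile. For representative profiles they obtain OGLE limits as strong as $0.6\%$. Rates for binary lenses have also been found numerically \cite{night}. All these calculations treat one lens model at a time, so they do not say how far an unknown structure could suppress the signal.

In this work we determine the largest possible suppression. Theorem~\ref{thm:general} does so without any symmetry. Theorem~\ref{thm:circular} does so at every radius for decreasing circular profiles. We are not aware of earlier bounds of either kind.

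\subsection{Gravitational Microlensing}

We use geometric optics and a thin, transparent lens that does not change during an event. Masses are measured in units of a reference mass $M$. Lengths are projected onto the lens plane and measured in units of
\begin{equation}
R_E=\sqrt{\frac{4GMD}{c^2}}=4.27\times10^{13}\,{\rm cm}\left(\frac{M}{M_\odot}\,\frac{D}{\rm kpc}\right)^{1/2},\qquad D=\frac{D_L(D_S-D_L)}{D_S},
\label{eq:RE}
\end{equation}
where $D_L$ and $D_S$ are the lens and source distances.

A \emph{lens} is any finite nonnegative measure $\nu$ of compact support in the plane, with total mass $m_{\rm tot}$. Its absolutely continuous part is $\kappa\,d^2z/\pi$, where $\kappa$ is the surface density in critical units. Point and line masses are allowed. Put
\begin{equation}
\psi(z)=\int\ln|z-\zeta|\,d\nu(\zeta),\qquad \alpha=\nabla\psi,\qquad \phi(z)=\tfrac12|z|^2-\psi(z),
\end{equation}
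so that $\Delta\psi=2\pi\nu$. The lens equation is $y=\nabla\phi(z)=z-\alpha(z)$. The first image to arrive minimizes $\phi(z)-y\cdot z$ \cite{sef}.

Write $|S|$ for the area of a set $S$. The images of a source $S$ have total area
\begin{equation}
F(S)=\bigl|\{z:\nabla\phi(z)\in S\}\bigr|,
\end{equation}
so a uniform source is magnified by $F(S)/|S|$. The point-source magnification $A(y)$ is the density of $F$.

Fix a threshold $a$ with $1<a<2$. The \emph{detection zone} $Z$ consists of the points $y$ such that every neighbourhood of $y$ contains a Borel set $S$ with $F(S)>a|S|$. It is closed, and $F(S)\le a|S|$ whenever $S$ misses $Z$. For an ordinary lens it is simply the closure of $\{A>a\}$.

A unit point mass has
\begin{equation}
A_{\rm pt}(u)=\frac{u^2+2}{u\sqrt{u^2+4}},\qquad u=|y|,
\end{equation}
and its zone is the disc of radius $u_0$ given by $A_{\rm pt}(u_0)=a$. Numerical values below refer to the usual threshold $a=3/\sqrt5\simeq1.34$, for which $u_0=1$.

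\subsection{Optical Depth and Event Rate}

The optical depth is proportional to the area of $Z$. The event rate is instead set by its width across the direction of motion \cite{griest,night}. We count one event for each connected component of $Z$ that the source track meets, and ignore repeated entries into the same component. For randomly oriented lenses with number density $n$ and mean transverse speed $\bar v$, the rate per source is
\begin{equation}
\Gamma=\int n\,\bar v\,R_E\,W\,dD_L .
\label{eq:rate}
\end{equation}
Here $W$ is the sum of the mean widths of the components of $Z$. By Cauchy's formula, the mean width of a connected set is $1/\pi$ times the perimeter of its convex hull. A point lens of mass $m$ has $W=2u_0\sqrt m$.

\section{Constraining the Radius of the DM Object}

We first bound the size of the dark component in a way that does not depend on the baryons.

\begin{lemma}\label{lem:radius}
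Consider a static spherical object containing a cold ideal gas of spin-$\frac12$ fermions, of mass $M_D$ and radius $R_D$. Let all other matter have nonnegative density and pressure and couple to this gas only through gravity. Then
\begin{equation}
R_D\le\frac{24^{2/3}\hbar^2}{G\,m_\chi^{8/3}M_D^{1/3}}
=2.36\times10^{14}\,{\rm cm}\left(\frac{\rm MeV}{m_\chi}\right)^{8/3}\left(\frac{M_\odot}{M_D}\right)^{1/3}.
\label{eq:RD}
\end{equation}
\end{lemma}

\begin{proof}
Set $c=1$ and $g_{tt}=-e^{2\Phi}$. Let $\rho_D$ be the energy density of the gas and $M_D(r)=\int_0^r4\pi s^2\rho_D\,ds$. In terms of the total mass $\mathcal M(r)$ and total pressure $P$,
\[
\Phi'=\frac{G(\mathcal M+4\pi r^3P)}{r(r-2G\mathcal M)}\ge\frac{GM_D(r)}{r^2}.
\]
The Fermi energy $E_F$ satisfies $E_Fe^\Phi={\rm const}$, and $E_F=m_\chi$ at $R_D$. Thus $\rho_D$ decreases outward, and $M_D(r)\ge M_Dr^3/R_D^3$. Integrating $\Phi'$ gives
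\[
p_F^2=E_F^2-m_\chi^2\ge2m_\chi^2\ln\frac{E_F}{m_\chi}\ge\frac{Gm_\chi^2M_D}{R_D}\left(1-\frac{r^2}{R_D^2}\right).
\]
Now use $\rho_D\ge m_\chi p_F^3/(3\pi^2\hbar^3)$ and $\int_0^1s^2(1-s^2)^{3/2}ds=\pi/32$. The result is $M_D\ge m_\chi^4(GM_DR_D)^{3/2}/(24\hbar^3)$, which is Eq.~\eqref{eq:RD}.
\end{proof}

For fermions near 1~MeV this length is comparable to $R_E$ at stellar masses. Baryonic envelopes, discs and companions can reach that scale for any $m_\chi$. The structure of the lens then matters.

\section{Microlensing Signatures}

Three constants govern the results:
\begin{equation}
\gamma_*=\sqrt{1-\frac1a}\simeq0.5046,\qquad
\kappa_*=1-\frac1{\sqrt a}\simeq0.1367,\qquad
u_*=\frac{1-\gamma_*}{\sqrt{\gamma_*}}\simeq0.6974 .
\end{equation}
Define the \emph{dense mass} of a lens by
\begin{equation}
m_*=m_{\rm tot}-\frac1\pi\int_{\kappa\le\kappa_*}\kappa\,d^2z .
\end{equation}
It comprises all point and line masses and all matter with $\kappa>\kappa_*$.

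\subsection{Lenses of Arbitrary Shape}

\begin{theorem}\label{thm:general}
For every lens and every $1<a<2$, the following hold.
\begin{enumerate}
\item[(i)] If $Z$ is covered by finitely many disjoint compact convex sets with perimeters $L_i$, then $\sum_iL_i^2\ge4\pi^2u_*^2m_*$.
\item[(ii)] If $Z$ has at most countably many components, then
\begin{equation}
W\ge2u_*\sqrt{m_*}.
\label{eq:main}
\end{equation}
\item[(iii)] If the lens has connected support and $m_*=m_{\rm tot}>0$, a single component of $Z$ has mean width at least $2u_*\sqrt{m_*}$.
\end{enumerate}
A uniform disc with $\kappa=1$ attains all three bounds.
\end{theorem}

By Eq.~\eqref{eq:rate}, the event rate is at least $u_*/u_0\simeq0.697$ times that of a point lens of mass $m_*$. For a single dense body, part (iii) gives this even if each passage is counted only once. The countability condition serves only to exclude dust-like zones. The proof of (ii) applies to any $\delta$-neighbourhood of $Z$, for which the condition always holds.

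The proof draws on three classical ideas. These are Schneider's use of the first image to show that a lens always magnifies \cite{schneider}, the contact-set method of Alexandrov, Bakelman and Pucci \cite{cc}, and Hurwitz's Fourier proof of the isoperimetric inequality, in the form of Wirtinger's inequality \cite{hlp}. We first control the image outside the zone, and then apply Gauss's law around the zone.

\subsection{The First Image outside the Detection Zone}

A bar over $\tau$ or $\phi$ denotes the convex envelope.

\begin{lemma}\label{lem:envelope}
Let $\lambda>0$. Suppose that $\tau-\lambda|z|^2/2$ is superharmonic and that $\tau(z)/|z|\to\infty$ at infinity. Then $\nabla\bar\tau$ is Lipschitz and $\Delta\bar\tau\le2\lambda$. For a closed disc $B$, the points that minimize $\tau(z)-p\cdot z$ for some $p\in B$ fill an area of at least $|B|/\lambda^2$. At almost every such point, $\nabla\tau=p$.
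\end{lemma}

\begin{proof}
For a convex combination $z=\sum c_iz_i$ we have $\bar\tau(z+w)\le\sum c_i\tau(z_i+w)$. Average over $|w|=r$ and take the infimum over all such combinations. The circular mean of $\bar\tau$ is then at most $\bar\tau(z)+\lambda r^2/2$, so $\Delta\bar\tau\le2\lambda$. Since $D^2\bar\tau\ge0$, the Hessian is bounded and $\det D^2\bar\tau\le\lambda^2$.

Each $p$ has a minimizer, by lower semicontinuity and growth. There $\tau=\bar\tau$ and $\nabla\bar\tau=p$. Hence $\nabla\bar\tau$ maps the set of minimizers onto $B$, and the area formula gives the bound. Finally, $\tau-\bar\tau$ lies in $W^{1,1}_{\rm loc}$, so its gradient vanishes almost everywhere on its zero set.
\end{proof}

The lemma applies to $\phi$ with $\lambda=1$. The map $T=\nabla\bar\phi$ is therefore Lipschitz, and it is proper because $\bar\phi$ grows quadratically. As for any lower semicontinuous function of superlinear growth, $T^{-1}(y)$ is the convex hull of the minimizers of $\phi(z)-y\cdot z$.

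Let $Q$ be the largest open set of source positions with the following two properties:
\begin{enumerate}
\item[(a)] every $y\in Q$ has a unique minimizer $z(y)$;
\item[(b)] $\det DT\ge1/a$ almost everywhere on $\Omega=T^{-1}(Q)$.
\end{enumerate}
Such a set exists because both properties pass to unions of open sets. Let $Z_0$ be the complement of $Q$.

\begin{lemma}\label{lem:quiet}
The set $Z_0$ is compact and contained in $Z$. Moreover $\nu(\Omega)\le m_{\rm tot}-m_*$, and $\|D^2\psi\|\le\gamma_*$ almost everywhere on $\Omega$. The map $z(y)$ is locally bi-Lipschitz on $Q$, with
\begin{equation}
|dz|\le\frac{|dy|}{1-\gamma_*},\qquad |d\alpha|\le\frac{\gamma_*\,|dy|}{1-\gamma_*}.
\label{eq:lip}
\end{equation}
\end{lemma}

\begin{proof}
For large $|y|$ every minimizer is far from the lens, since $T(z)=y$ and $T$ is continuous. There $\alpha$ and $D^2\psi$ are small. All minimizers thus lie in a unit disc about $y$ on which $D^2\phi$ is close to the identity. So (a) and (b) hold for large $|y|$, and $Z_0$ is compact.

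To prove $Z_0\subset Z$ we verify (a) and (b) on the complement of $Z$. Suppose that $y_0\notin Z$ has two minimizers $z_1\ne z_2$. Choose $\varepsilon>0$ with $2/(1+\varepsilon)^2>a$, and put
\[
\tau_i(z)=\phi(z)-y_0\cdot z+\tfrac12\varepsilon|z-z_i|^2,\qquad i=1,2 .
\]
Let $z=z_i+w$ minimize $\tau_i-p\cdot z$, where $|p|\le\rho$. Comparison with the value at $z_i$ gives $\varepsilon|w|^2\le2p\cdot w$. Hence
\[
|w|\le2\rho/\varepsilon,\qquad |p-\varepsilon w|\le|p|\le\rho .
\]
By Lemma~\ref{lem:envelope}, these points fill an area of at least $\pi\rho^2/(1+\varepsilon)^2$ for each $i$. At almost all of them $\nabla\phi=y_0+p-\varepsilon w$. For small $\rho$ the two sets are disjoint, so the disc $|y-y_0|\le\rho$ has $F>a\pi\rho^2$. This contradicts $y_0\notin Z$ and proves (a).

On the open set $T^{-1}(\mathbb R^2\setminus Z)$, therefore, $\phi=\bar\phi$ and $T$ is injective. Every compact subset $E$ of it obeys
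\[
|E|\le F(T(E))\le a|T(E)|=a\int_E\det DT ,
\]
which proves (b).

On $\Omega$ we also have $\phi=\bar\phi$, so $\nu$ has no singular part there. The eigenvalues $j_1,j_2\ge0$ of $D^2\phi$ satisfy
\[
j_1+j_2=2(1-\kappa)\le2,\qquad j_1j_2\ge1/a .
\]
It follows that $(1-\kappa)^2\ge1/a$, that is, $\kappa\le\kappa_*$. This bounds $\nu(\Omega)$. It also follows that $j_i(2-j_i)\ge1/a$, that is, $|1-j_i|\le\gamma_*$. Thus $\alpha$ is locally $\gamma_*$-Lipschitz on $\Omega$. The inverse $z(y)$ of the continuous injection $T|_\Omega$ is continuous, and $y=z-\alpha$ now gives Eq.~\eqref{eq:lip}.
\end{proof}

\subsection{Minimum Event Rate}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) We prove the stronger statement in which the convex sets $K_i$ need only cover $Z_0$. After an arbitrarily small enlargement, their interiors cover $Z_0$. Let $G_0\subset Q$ be the exterior of their union.

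Regard $\omega=\alpha_1dz_2-\alpha_2dz_1$ as a one-form on $Q$ through $z=z(y)$. Then
\[
d\omega=2\kappa(z(y))\det(Dz)\,d^2y .
\]
At infinity $\alpha=m_{\rm tot}z/|z|^2+O(|z|^{-2})$, so the integral of $\omega$ around a large circle tends to $2\pi m_{\rm tot}$. Green's theorem for Lipschitz maps, the injectivity of $z(y)$ and Lemma~\ref{lem:quiet} give
\begin{equation}
\sum_i\oint_{\partial K_i}\omega=2\pi m_{\rm tot}-2\pi\nu\bigl(z(G_0)\bigr)\ge2\pi m_* .
\label{eq:gauss}
\end{equation}

Parametrize $\partial K_i$ by arc length, and let $\langle\alpha\rangle$ be the mean of $\alpha$ along it. Subtracting a constant from $\alpha$ does not change $\oint\omega$. Wirtinger's inequality states that $\|\alpha-\langle\alpha\rangle\|_2\le(L_i/2\pi)\|\alpha'\|_2$. With the Cauchy--Schwarz inequality and Eq.~\eqref{eq:lip}, it yields
\begin{equation}
\oint_{\partial K_i}\omega\le\frac{L_i}{2\pi}\|\alpha'\|_2\|z'\|_2
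\le\frac{L_i^2}{2\pi}\frac{\gamma_*}{(1-\gamma_*)^2}=\frac{L_i^2}{2\pi u_*^2}.
\label{eq:wirt}
\end{equation}
Equations \eqref{eq:gauss} and \eqref{eq:wirt} prove (i).

(ii) We may assume $W<\infty$. Enlarge the convex hulls of the components of $Z$ to open convex sets of total perimeter at most $\pi W+\delta$. Finitely many of them cover the compact set $Z_0$. Take their closures, and whenever two meet, replace them by the convex hull of their union. In every direction the new width is at most the sum of the two old widths, so the total perimeter does not increase. The process ends with a disjoint cover, and
\[
\pi W+\delta\ge\sum_iL_i\ge\Bigl(\sum_iL_i^2\Bigr)^{1/2}\ge2\pi u_*\sqrt{m_*}.
\]
Now let $\delta\to0$.

(iii) By the proof of (i), the convex hull of $Z_0$ has perimeter at least $2\pi u_*\sqrt{m_*}$. It suffices to show that $Z_0$ is connected. Suppose it splits into disjoint nonempty compact sets $Z'$ and $Z''$. Since $\nu(\Omega)=0$, the connected support of $\nu$ lies in one of their preimages, say $T^{-1}(Z')$.

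Choose a bounded open set $V\supset T^{-1}(Z'')$ whose closure misses $T^{-1}(Z')$. Near that closure $\psi$ is harmonic, so $\|D^2\psi\|$ is the modulus of the holomorphic function $\psi_{11}-i\psi_{12}$. It is at most $\gamma_*$ on $\partial V\subset\Omega$, and hence throughout $V$.

For $y\in Z''$, the function $\phi$ is then strictly convex on the convex set $T^{-1}(y)\subset V$, so the minimizer is unique. Also $\det D^2\phi\ge1-\gamma_*^2=1/a$ in $V$. Thus (a) and (b) hold on the whole complement of $Z'$, contradicting the maximality of $Q$.

Finally, take $\kappa=1$ on the unit disc. The disc is focused to $y=0$. Every other source has one image, at a radius $x>1$ with $u=x-1/x$, and its magnification is $(1-x^{-4})^{-1}$. This exceeds $a$ exactly when $x^2<1/\gamma_*$. So $Z$ is the disc of radius $u_*$, and equality holds.
\end{proof}

The hypotheses are sharp as well.
\begin{itemize}
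\item The density $\kappa_*$ cannot be lowered, because a uniform disc with $\kappa=\kappa_*$ has an empty zone.
\item The theorem fails for every $a>2$. A thin ring of unit mass and radius $R>1$ has $m_*=1$ and $A\le1+(1-R^{-4})^{-1}$, so its zone is empty for large $R$.
\end{itemize}

If unit mass lies within a radius $R$, in any arrangement, then $m_*\ge1-\kappa_*R^2$. Equation~\eqref{eq:main} becomes
\begin{equation}
W\ge2u_*\sqrt{1-\kappa_*R^2}\qquad\text{for } R<\kappa_*^{-1/2}\simeq2.705 .
\end{equation}
Hence $\kappa_*^{-1/2}R_E$ is the smallest radius at which a lens of any shape can avoid reaching above the threshold.

\subsection{Optical Depth}

No analogue of Eq.~\eqref{eq:main} holds for the area of $Z$. Take a uniform ellipse with semi-axes $p>q$ and $\kappa=(p+q)/2p>\kappa_*$. Give it unit mass, so that $q(p+q)=2$.

Inside, $\psi=\kappa(qz_1^2+pz_2^2)/(p+q)+{\rm const}$. Thus $\psi_{22}=1$, and the ellipse is focused onto a segment. Outside, put $d^2=p^2-q^2$ and $z_1+iz_2=\frac d2(w+w^{-1})$, where $|w|^2>1+4/d^2$. Then
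\[
\alpha_1-i\alpha_2=\frac{2}{d\,w},\qquad \|D^2\psi\|=\frac{4}{d^2|w^2-1|}<1 .
\]
So $\phi$ is convex, and each source off the segment has one image. That image reaches the threshold only if $|w^2-1|\le4/(\gamma_*d^2)$, which places it within $O(d^{-3})$ of a focus. Since $\det D^2\phi\le1$, we obtain $|Z|=O(p^{-6})$ as $p\to\infty$, although $m_*=1$.

An elongated lens can therefore make the optical depth arbitrarily small, by making the crossings brief. We next show that decreasing circular profiles cannot do this.

\subsection{Lenses with Decreasing Density}

A spherical object whose density decreases outward projects to a circular lens with non-increasing $\kappa$. This includes every mixture of cold fluids in hydrostatic equilibrium. Following \cite{croon,varier}, let $u_T$ be the largest radius such that $A\ge a$ almost everywhere in $|y|<u_T$. Let $m(x)$ be the projected mass within radius $x$.

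For $1-\gamma_*\le j<a^{-1/2}$, define
\begin{equation}
k(j)=1-\frac12\left(\frac1{aj}+j\right),\qquad
g(j)=\frac12\left(\frac1{aj}-j\right),\qquad
H_R(j)=\frac{j^2\,[1-k(j)R^2]}{g(j)} .
\end{equation}
Then $1-k-g=j$ and $(1-k)^2-g^2=1/a$. As $j$ increases, $k$ runs through $[0,\kappa_*)$. Also $H_R(1-\gamma_*)=u_*^2$.

\begin{theorem}\label{thm:circular}
Let a circular lens have non-increasing $\kappa$, possibly with a central point mass. Suppose that $m(R)\ge1$, with any amount of mass beyond $R$. Then $u_T\ge U(R)$, where
\begin{equation}
U(R)=
\begin{cases}
\min\{u_0,\;1/R-R\}, & 0<R\le\gamma_*^{1/2},\\[2pt]
u_*, & \gamma_*^{1/2}\le R\le\gamma_*^{-1/2},\\[2pt]
\min_j\sqrt{H_R(j)}, & \gamma_*^{-1/2}<R<\kappa_*^{-1/2},\\[2pt]
0, & R\ge\kappa_*^{-1/2}.
\end{cases}
\end{equation}
The bound is sharp: for each $R$, some such lens of total mass $1$ has its whole zone within $|y|\le U(R)$. For $a=3/\sqrt5$, the plateau $U=u_*$ extends at least to $R=2.62$.
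\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Radius $R$ & Minimum impact parameter $U(R)$ & Least efficient lens\\ \hline
$0$ to $0.618$ & $1$ & point mass\\ \hline
$0.618$ to $0.710$ & $1/R-R$ & uniform disc\\ \hline
$0.710$ to $2.62$ & $0.697$ & uniform disc of radius $\le R$\\ \hline
$2.62$ to $2.705$ & $\min_j\sqrt{H_R(j)}$ & core with uniform envelope\\ \hline
above $2.705$ & $0$ & uniform disc\\ \hline
\end{tabular}
\caption{Worst case over all decreasing profiles at threshold 1.34, in Einstein radii.}
\end{table}

\begin{proof}
Put $\bar\kappa=m(x)/x^2$ and $\gamma=\bar\kappa-\kappa\ge0$. A ray at radius $x$ comes from the signed source radius $Y(x)=x(1-\bar\kappa)$. The function $Y$ is locally Lipschitz, and $Y'=1+\bar\kappa-2\kappa$ apart from countably many points. For almost every source position, each image has magnification
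\begin{equation}
\frac{x}{|YY'|}=\frac1{|(1-\kappa)^2-\gamma^2|}.
\label{eq:mu}
\end{equation}

\emph{The first image.} Where $Y>0$ we have $Y'\ge1-\bar\kappa>0$. So each $u>0$ has exactly one image $X$ with $Y(X)=u$. Suppose its magnification is below $a$. By Eq.~\eqref{eq:mu}, $\kappa(X)=k(j)$ for some $j$, and $\gamma(X)<g(j)$. Hence
\[
\bar\kappa(X)<1-j\le\gamma_*,\qquad u>jX .
\]
If $X\ge R$, then $X^2\ge1/\bar\kappa(X)>1/\gamma_*$, and so $u>u_*$. If $X<R$, monotonicity of $\kappa$ gives
\[
1\le m(R)\le\bar\kappa(X)X^2+k(R^2-X^2)<gX^2+kR^2 ,
\]
and so $u^2>H_R(j)$. This second case requires $1<(g+k)R^2\le\gamma_*R^2$. The lower bound follows for all $R\ge\gamma_*^{1/2}$.

\emph{The second image.} Let $R<1$ and $0<u<1/R-R$. Both point-lens image radii $x_\pm=(\sqrt{u^2+4}\pm u)/2$ exceed $R$, so $Y(x_\pm)\le\pm u$. The largest roots $X_\pm$ of $Y=\pm u$ therefore satisfy $X_\pm\ge x_\pm$. At these roots $0\le Y'\le1+\bar\kappa=2\mp u/X_\pm$. Thus
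\[
A(u)\ge\sum_\pm\frac{X_\pm^2}{u(2X_\pm\mp u)}\ge\sum_\pm\frac{x_\pm^2}{u(2x_\pm\mp u)}=A_{\rm pt}(u),
\]
because each term increases with $X_\pm$ for $X_\pm\ge x_\pm$. This proves the lower bound in the first range.

\emph{Sharpness.} A point mass attains $u_0$. Next take the uniform disc of unit mass and radius $R$. For $u>|R-1/R|$ it has only the outer point-lens image, so its zone lies within $\max\{u_*,|R-1/R|\}$. This settles $R\le\gamma_*^{-1/2}$. For $R\ge\kappa_*^{-1/2}$ the same disc has an empty zone.

In the remaining range $H_R\to\infty$ as $j\to a^{-1/2}$, so a minimizing $j$ exists. Set $X^2=(1-kR^2)/g$. If $X>R$, then $j>1-R^{-2}$ and $H_R(j)>(R-1/R)^2>u_*^2$, contradicting minimality. So $X\le R$.

Take $\kappa=k+g$ for $x<X$ and $\kappa=k$ for $X<x<R$. This lens has unit mass and an injective lens map. Its Jacobian is $(1-k)^2-g^2X^4/x^4$ in the annulus and $1-x^{-4}$ outside, and both exceed $1/a$. Its zone is therefore the image of the inner disc, of radius $jX=U(R)$.

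\emph{The plateau.} Put $b=1-\gamma_*$. After cancelling a factor $j-b$, the inequality $H_R(j)\ge u_*^2$ becomes
\[
R^2\le\frac{2(j^2+jb+b^2)+u_*^2(j+b)}{j^2(1+\gamma_*-j)} .
\]
For $a=3/\sqrt5$, the arithmetic--geometric mean inequality shows that the right side exceeds
\[
\frac{2j+1.477+0.731/j}{j(1.505-j)}\ge\frac{2\sqrt{1.462}+1.477}{0.7525^2}>6.87>2.62^2 .\qedhere
\]
\end{proof}

Because mass beyond $R$ is allowed, the theorem can be applied to any inner part of an object. For example, let $R_{90}$ enclose 90\% of the total mass, as in \cite{croon,varier}. Rescaling by $\sqrt{0.9}$ shows that every decreasing profile with $R_{90}\le2.48R_E$ has $u_T\ge0.66$.

\section{Constraining the Abundance of DM Objects}

The theorems are exact within the lensing model. Converting them to halo fractions also needs a model of the survey, so the figures in this section and the next are estimates.

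We adopt the prescription of \cite{varier}, in which the efficiency $\epsilon$ depends only on the crossing time $t=u_TR_E/v$. For objects of mass $M$ that form a fraction $f$ of the halo,
\begin{equation}
N(M,f)=N_\star T_{\rm obs}\int dD_L\,\frac{f\rho_{\rm DM}}{M}\int d^2v\,p(v)\,2v^2\,t\,\epsilon(t).
\end{equation}
Here $N_\star T_{\rm obs}$ is the exposure and $p$ is the transverse velocity distribution. We assume that $t\,\epsilon(t)$ is non-decreasing over the timescales that occur. The count then increases with $u_T$.

For any decreasing profile of radius at most $2.62R_E$, Theorem~\ref{thm:circular} gives $u_TR_E(M)\ge R_E(u_*^2M)$. Hence
\begin{equation}
N(M,f)\ge u_*^2\,N_{\rm pt}(u_*^2M,f),\qquad u_*^2\simeq0.486 ,
\label{eq:count}
\end{equation}
where $N_{\rm pt}$ is the point-lens count. Both sides are restricted to the distances at which the radius condition holds. For radii up to $0.618R_E$ we have instead $N\ge N_{\rm pt}(M,f)$.

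We neglect lenses with $D<0.1$~kpc, which occupy 0.4\% of the path to the Large Magellanic Cloud and have the smallest Einstein radii. Scaling the 1\% limit of \cite{mroz1} by Eq.~\eqref{eq:count} gives
\begin{equation}
f\lesssim2.1\%\qquad\text{for}\qquad 3.8\times10^{-4}\le M/M_\odot\le12.9 .
\label{eq:limit}
\end{equation}
This applies to every decreasing profile of radius below $500R_\odot(M/M_\odot)^{1/2}$. Counts are linear in the population, so it also covers any mixture of such profiles and masses; compare \cite{carr}. For the particular profiles of \cite{varier}, the limits computed there remain more precise.

For an admixed object we may take $M=M_D$ and let $f$ be the halo fraction in the fermions, since the baryons only add mass. By Eq.~\eqref{eq:RE} and Lemma~\ref{lem:radius}, the radius condition holds whenever
\begin{equation}
m_\chi\ge2.1\ {\rm MeV}\,(M_D/M_\odot)^{-5/16}.
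\end{equation}
Across the range of Eq.~\eqref{eq:limit}, the right side falls from 25~MeV to about 1~MeV. With the coefficient raised to $3.6$~MeV, the core lies within $0.618R_E$ and the point-lens limit of \cite{mroz1} applies without loss. No baryonic equation of state has been specified, although absorption and refraction by the baryons are neglected.

The three objects of \cite{tyagi} are point-like, and all three lie in the 1\% ranges of \cite{mroz1,mroz2}. The 10~GeV object is thus already excluded as the bulk of the halo. Theorem~\ref{thm:circular} shows that a decreasing spherical envelope cannot reduce its threshold impact parameter. Theorem~\ref{thm:general} shows that no transparent companions, discs or fragmentation can lower its crossing rate by more than $30.3\%$.

\section{The Missing Baryon Problem}

Abundance limits on halo objects also limit the baryons they contain \cite{fields}. As in \cite{tyagi}, we take the unaccounted share of baryons to be 29\% \cite{shull}. Let the objects have baryonic mass fraction $f_b$ and total halo fraction $f$, and assume that the Galactic halo is a fair sample of cosmic matter. With $\Omega_m/\Omega_b\simeq6.4$ \cite{planck}, their share of the missing baryons is at most
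\begin{equation}
\frac{f_b\,f\,\Omega_m}{0.29\,\Omega_b}\simeq22\,f\,f_b .
\end{equation}

The admixed objects tabulated in \cite{tyagi} have masses of $0.02$ to $0.5\,M_\odot$ and radii below 40~km. They were assigned a share $f_b$ there. The limit of \cite{mroz1} reduces this to about $0.22f_b$. Suppose instead that the dark component is spread out in any decreasing profile, up to the radius allowed in Eq.~\eqref{eq:limit}. The share is then still at most about $0.46f_b$.

\section{Conclusions}

We have determined how much the internal structure of a DM object can weaken its microlensing signal. For a lens of any shape, the rate of threshold crossings is at least $0.697$ times that of a point lens carrying its dense mass. The constant and the density cutoff are both optimal, and the bound fails for thresholds above 2. No such bound holds for the optical depth. For decreasing circular profiles we have found the least threshold impact parameter at every radius.

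These results extend the constraints of \cite{tyagi} from three point masses to admixed objects of unspecified profile, with fermion masses down to about 1~MeV. They also replace the profile-by-profile calculations of \cite{croon,varier} by a proved worst case. Within the mass and size range considered, and under the stated survey model, such objects form at most about 2\% of the halo and hold less than half of the missing baryons.

The theorems assume point sources and transparent lenses. Theorem~\ref{thm:general} counts crossings of any duration, and real surveys also select on the shape of the light curve. A precise limit for irregular lenses would therefore need a calibrated detection efficiency. We have not revisited the gamma-ray emission studied in \cite{tyagi}.

\end{document}
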